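\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{Brane wormholes without an exotic bulk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Morris-Thorne and Molina-Neves wormholes are known to be induced on an empty brane of positive tension by a five-dimensional fluid that violates the null energy condition. We remove the exotic fluid. Every regular static wormhole, with no spatial symmetry assumed, and the static region of the Molina-Neves wormhole are obtained on an empty brane of any positive tension. The bulk obeys the null energy condition everywhere and has no naked singularity. For constant redshift it is an exact solution of Einstein gravity with ghost-free scalars. These bulks are not $\mathbb{Z}_2$ symmetric. We also prove a censorship theorem: with $\mathbb{Z}_2$ symmetry, positive tension and two causality assumptions, the null energy condition forbids any signal between two asymptotically flat or de Sitter ends of the brane. It needs no continuous symmetry and no asymptotic form of the bulk metric. For a static, spherical, asymptotically flat wormhole, a $\mathbb{Z}_2$-symmetric bulk of this kind exists if and only if the tension is not positive.
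\end{abstract}

\maketitle

\section{Introduction}

In the Randall-Sundrum II model \cite{RS}, our universe is a brane of positive tension in a $\mathbb{Z}_2$-symmetric five-dimensional bulk. The effective equations on the brane \cite{SMS} contain bulk terms that obey no energy condition. This has long suggested that a traversable wormhole, which requires exotic matter in general relativity \cite{MT,FSW}, could do without it on a brane. Here \emph{exotic} means violating the null energy condition (NEC).

Most work on this idea follows one of two routes. The first solves the equations on the brane \cite{CFM,BK,Lobo,MN} and leaves the bulk undetermined, or studies the conditions for an embedding \cite{WHC}. The second writes down a whole bulk. With the method of Nakas and Kanti \cite{NK}, Neves \cite{Neves} obtained the Morris-Thorne \cite{MT} and Molina-Neves \cite{MN} wormholes on a brane that carries only its tension. Both bulks contain an exotic fluid. The method has also been applied to black bounces \cite{Crispim} and extended to general static, spherically symmetric wormholes \cite{NPS,PN}. A recent embedding with a Lagrangian source uses a phantom scalar \cite{ACL}.

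There are examples without exotic matter in other settings. They include particular higher-dimensional embeddings \cite{Note}, branes in expanding bubbles of nothing \cite{ISO,TSI}, and the magnetically charged wormholes of Maldacena and Milekhin \cite{MM}, whose mouths lie in one asymptotic region. To our knowledge, it has not been determined when a prescribed wormhole between two asymptotic regions admits a regular bulk obeying the NEC.

Is the exotic fluid of Ref.~\cite{Neves} necessary? We show that the answer depends on the $\mathbb{Z}_2$ symmetry. Without it, the fluid can be removed for every regular static wormhole and every positive tension (Theorem~\ref{T1}), and also for the static region of the Molina-Neves wormhole (Theorem~\ref{T2}). With it, exotic matter is unavoidable at positive tension in a causally well-behaved bulk, even a time-dependent one (Theorem~\ref{T3}).

Our constructions borrow several ideas. Bulks in which the speed of light depends on the extra coordinate appear in Refs.~\cite{Visser,CEG}. A wall between two anti-de Sitter vacua, with a conformal boundary on one side, is the setting of Ref.~\cite{Dark}. Curving a space with a sigma model whose field is the identity map goes back to Ref.~\cite{OP}; see Ref.~\cite{Canfora} for horizons shaped by sigma models. Theorem~\ref{T3} is modeled on topological censorship \cite{FSW} and its version with a timelike boundary \cite{CGS}. Those results rely on asymptotics of the full spacetime or on compact sections of the boundary, and neither is available here. In contrast to Ref.~\cite{LL}, we allow shortcuts through the bulk.

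Section~\ref{S2} gives the bulk equations and Sec.~\ref{S3} the junction conditions. The wormholes are constructed in Sec.~\ref{S4}, and the censorship theorem is proved in Sec.~\ref{S5}. Section~\ref{S6} contains final remarks. We use signature $(-++++)$ and set the speed of light to one.

\section{The bulk equations}
\label{S2}

The field equations are $G_{MN}=\kappa_5^2T^{(B)}_{MN}$, with any cosmological term included in $T^{(B)}$. The NEC is then $\Ric(\xi,\xi)\ge0$ for all null $\xi$. For $g=\Psi^{-2}\bar g$ in five dimensions,
\begin{equation}
\Ric=\overline{\Ric}+\frac{3\bar\nabla^2\Psi}{\Psi}
+\left(\frac{\bar\Box\Psi}{\Psi}-\frac{4|\bar\nabla\Psi|^2}{\Psi^2}\right)\bar g ,
\label{conf}
\end{equation}
where $\bar\nabla^2$ is the Hessian.

Write a static four-dimensional metric as
\begin{equation}
h=\Psi_0^{-2}\left(-dt^2+\gamma\right),
\label{static}
\end{equation}
and let $D$ be the connection of the spatial metric $\gamma$. We call $h$ \emph{regular} if $\gamma$ is complete and $\Ric_\gamma$, $\Psi_0$, $1/\Psi_0$, $D\Psi_0$ and $D^2\Psi_0$ are bounded. Smooth, horizonless, asymptotically flat static wormholes are regular, whatever their shape and for any finite number of ends.

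Our Ansatz is
\begin{equation}
g=\frac{g_2+\gamma}{\Psi^2},\qquad
g_2=-F(z)\,dt^2+\frac{dz^2}{F(z)},\qquad
\Psi=\Psi_0+k_\pm z\quad(\pm z\ge0),
\label{ansatz}
\end{equation}
with constants $k_\pm$ and $F(0)=1$. It induces $h$ at $z=0$. The Ricci tensor of $g_2$ is $-\frac12F''g_2$, and $\bar\nabla^2z=\frac12F'g_2$. If a null vector $\xi$ has component $Y$ along $\gamma$, then $g_2(\xi,\xi)=-|Y|^2$. Hence
\begin{equation}
\Psi\,\Ric(\xi,\xi)=\left(\Psi\,\Ric_\gamma+3D^2\Psi_0\right)(Y,Y)
+\tfrac12\left(\Psi F''-3k_\pm F'\right)|Y|^2 .
\label{nec}
\end{equation}
The last term can offset the negative curvature of a throat.

We say that a bulk has \emph{no naked singularity} if, for each point $p$, every null geodesic in $\overline{I^+(p)}$ without a past endpoint is past complete. Globally hyperbolic bulks have this property, since they contain no such geodesics. So do null complete bulks. An anti-de Sitter boundary is allowed.

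\section{The brane equations}
\label{S3}

The brane has energy-momentum tensor $-\lambda h_{\mu\nu}+\tau_{\mu\nu}$, and we call it \emph{empty} if $\tau_{\mu\nu}=0$. Put $k=\kappa_5^2\lambda/6$. Let $n$ be the unit normal pointing to the $+$ side and $K=\frac12\mathcal L_nh$ the extrinsic curvature. The Israel condition \cite{Israel} reads
\begin{equation}
[K_{\mu\nu}]=-2k\,h_{\mu\nu}-\kappa_5^2\left(\tau_{\mu\nu}-\tfrac13\tau^\alpha{}_\alpha h_{\mu\nu}\right).
\label{israel}
\end{equation}
Suppose that $\bar g$ is $C^1$ across the brane, with unit normal $\bar n$, and that $\Psi$ is continuous. Since $K=\Psi^{-1}\bar K-(\bar n\Psi)h$, the brane is empty and has tension $\lambda$ exactly when
\begin{equation}
[\bar n\Psi]=2k .
\label{jump}
\end{equation}
For the metric (\ref{ansatz}) it suffices that $F$ be $C^1$ and $k_+-k_-=2k$. An empty brane contributes $\lambda\,g(n,\xi)^2$ times a delta function to the five-dimensional null energy, so it obeys the NEC when $\lambda\ge0$.

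With $\mathbb{Z}_2$ symmetry we keep one side $\M$ of the bulk. Then $n$ points into $\M$ and $[K]=2K$. Equation (\ref{israel}) has two consequences that we shall need. First, if $\tau_{\mu\nu}$ obeys the NEC, then
\begin{equation}
K(\xi,\xi)\le0\quad\text{for null $\xi$ tangent to the brane.}
\label{convex}
\end{equation}
Second, let $S$ be a spacelike hypersurface of the brane, with future unit normal $U$ and mean curvature $H=\nabla_\mu U^\mu$. Light rays arriving orthogonally at $S$ from the bulk have tangent $U-n$ and expansion
\begin{equation}
\Theta=H-\mathrm{tr}_SK=H+\tfrac12\kappa_5^2\left[\lambda+\tau(U,U)\right].
\label{expansion}
\end{equation}

\section{Wormholes without exotic matter}
\label{S4}

\subsection{Morris-Thorne and other horizonless wormholes}

\begin{theorem}
\label{T1}
Every regular static metric (\ref{static}) is induced on an empty brane of tension $\lambda$ by a static bulk that obeys the NEC, has bounded curvature invariants off the brane, and has no naked singularity. This holds
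\begin{itemize}
\item[(a)] for every $\lambda>0$, without $\mathbb{Z}_2$ symmetry;
\item[(b)] for every $\lambda\le0$, with $\mathbb{Z}_2$ symmetry.
\end{itemize}
If $\Psi_0=1$, the bulk can be chosen to solve the equations of the action
\begin{equation}
\frac1{2\kappa_5^2}\int d^5x\sqrt{-g}\left[R-2\Lambda_\pm-\mathcal G_{ij}(\phi)\,\partial_M\phi^i\partial^M\phi^j\right]-\lambda\int d^4x\sqrt{-h},
\label{action}
\end{equation}
with three scalars, a positive definite target metric $\mathcal G$, and a constant $\Lambda_\pm<0$ on each side.
\end{theorem}

\begin{proof}
Choose constants $a_1,a_2\ge0$ and $m>0$ such that
\begin{equation}
\Ric_\gamma\ge-a_1\gamma,\qquad D^2\Psi_0\ge-a_2\Psi_0\gamma,\qquad m^2>a_1+3a_2 .
\end{equation}
In case (a) take any $k_->0$, and set $k_+=k_-+2k$ and $\omega=1$. In case (b) set $k_\pm=\pm k$ and $\omega=0$. Use the metric (\ref{ansatz}) with
\begin{equation}
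F=1-2\omega mz+m^2z^2 ,
\label{F2}
\end{equation}
on the connected region around $z=0$ where $\Psi>0$ and $F>0$. Condition (\ref{jump}) holds.

\emph{Energy condition.} The coefficient of $|Y|^2$ in Eq.~(\ref{nec}) is
\begin{equation}
\mathcal Q=m^2\Psi+3mk_\pm(\omega-mz).
\end{equation}
Where $\Psi\le\Psi_0$, we have $\mathcal Q\ge m^2\Psi+3m^2(\Psi_0-\Psi)\ge m^2\Psi_0$. The inequality $\Psi>\Psi_0$ occurs only in case (a) for $0<z<1/m$, and there $\mathcal Q\ge m^2\Psi$. Therefore
\begin{equation}
\Psi\,\Ric(\xi,\xi)\ge(m^2-a_1-3a_2)\max(\Psi,\Psi_0)\,|Y|^2\ge0 .
\end{equation}

\emph{Regularity.} Let $k\ne0$, so that $z$ has bounded range. In a static orthonormal frame the curvature of $g$ is a sum of terms of the form $\Psi^2\overline{\mathrm{Riem}}$, $\Psi\bar\nabla^2\Psi$ and $|\bar\nabla\Psi|^2$. All are bounded. The surface $\Psi=0$ is a timelike conformal boundary, where the sectional curvatures tend to $-k_\pm^2F-|D\Psi_0|^2<0$. In case (a) the side $z>0$ ends at a Killing horizon $F=0$. The metric extends smoothly through it, because $g_2=-F\,dv^2-2\,dv\,dz$ with $dv=dt-dz/F$.

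Along a causal curve, $|dz|\le F|dt|$ and the $\gamma$-speed with respect to $t$ is at most $\sqrt F$. On $\overline{I^+(p)}$ the time $t$ is bounded below, while $\int dz/F$ diverges at the horizon. A null geodesic in this set without a past endpoint must therefore reach $\Psi=0$ at a finite time $t_*$, with $\Psi=O(t-t_*)$. Its affine length is proportional to $\int F\Psi^{-2}dt$, which diverges. If $k=0$, then $g_2$ is the complete two-dimensional anti-de Sitter metric and $\Psi=\Psi_0$. The bulk is then null complete and has bounded curvature.

\emph{The source for $\Psi_0=1$.} For $k\ne0$ replace Eq.~(\ref{F2}) by
\begin{equation}
F=1+\frac{m^2}{4k_\pm^2}\left[(1-\Psi^2)^2+\omega\,\frac{k_\pm}{k_+}\,(1-\Psi^4)\right],
\qquad \Psi=1+k_\pm z .
\label{F4}
\end{equation}
On both sides $F(0)=1$ and $F'(0)=-\omega m^2/k_+$, so the junction condition still holds. For $\Psi\le1$ we have $F\ge1$. In case (a) the side $z>0$ has $F=1+m^2(1-\Psi^2)/2k_+^2$, which has a simple zero. The regularity argument is thus unchanged.

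Equation (\ref{F4}) has the form $k_\pm^2F=-\Lambda_\pm/6-m^2\Psi^2/2+d_\pm\Psi^4$, with constants $d_\pm$ and
\begin{equation}
\Lambda_\pm=-6k_\pm^2-\tfrac32m^2\left(1+\omega k_\pm/k_+\right).
\end{equation}
It follows that $k_\pm F'=-m^2\Psi+4d_\pm\Psi^3$ and $F''=-m^2+12d_\pm\Psi^2$. Hence
\begin{equation}
\frac{F''}2-\frac{3k_\pm F'}{2\Psi}=m^2,\qquad
\frac{k_\pm F'}{\Psi}-\frac{4k_\pm^2F}{\Psi^2}=m^2+\frac{2\Lambda_\pm}{3\Psi^2},
\end{equation}
and Eq.~(\ref{conf}) becomes
\begin{equation}
\Ric=\tfrac23\Lambda_\pm\,g+\mathcal G,\qquad \mathcal G=\Ric_\gamma+m^2\gamma>0 .
\label{sigma}
\end{equation}
For $k=0$ the same formula follows from Eq.~(\ref{F2}), with $\Lambda_\pm=-3m^2/2$.

Equation (\ref{sigma}) is the Einstein equation of the action (\ref{action}) when the target is the spatial section of the wormhole, with metric $\mathcal G$, and $\phi^i$ are the spatial coordinates. The three $d\phi^i$ are independent, so the Bianchi identity implies the scalar equations. The scalars have zero normal derivative at the brane and need no source there.
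\end{proof}

The Morris-Thorne wormhole of Ref.~\cite{Neves} has $\Psi_0=1$ and
\begin{equation}
\gamma=dx^2+r(x)^2d\Omega_2^2,\qquad r'^2=1-\sqrt{b_0/r},\qquad r\ge b_0 .
\end{equation}
Its radial and angular Ricci curvatures are $-2r''/r=-\frac12\sqrt{b_0/r^5}$ and $(1-r'^2)/r^2-r''/r=\frac34\sqrt{b_0/r^5}$. We may take $m=1/b_0$. The solution is given by Eqs.~(\ref{ansatz}) and (\ref{F4}), with
\begin{equation}
\mathcal G=\left(\frac1{b_0^2}-\frac12\sqrt{\frac{b_0}{r^5}}\right)dx^2
+\left(\frac1{b_0^2}+\frac34\sqrt{\frac{b_0}{r^5}}\right)r^2d\Omega_2^2 .
\end{equation}
Since $\mathcal G>0$, the scalars also obey the dominant and strong energy conditions. The throat radius and the tension are independent parameters.

The smooth horizon is a further gain. In the notation of Ref.~\cite{Neves}, the fluid found there has $\kappa_5^2(\rho_E+p_1)=-\frac34\sqrt{b_0}\,\rho^{-5/2}\Psi$, with $\Psi=1+k\rho\cos\chi$. A radial light ray of unit Killing energy with $\cos\chi>0$ reaches $\rho=\infty$ at finite affine parameter. Along it $\Ric(\xi,\xi)=\kappa_5^2(\rho_E+p_1)\Psi^2$ diverges like $-\rho^{1/2}$, although the curvature scalars have finite limits.

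\subsection{Molina-Neves wormhole}

In terms of an affine parameter $x\in\mathbb R$ for radial light rays, this wormhole is
\begin{equation}
h=-A\,dt^2+\frac{dx^2}{A}+r^2d\Omega_2^2,
\label{spherical}
\end{equation}
with
\begin{equation}
A=1-\frac{r^2}{r_c^2},\qquad r'^2=1-\frac{C}{r\,(r^2-r_0^2)^{3/2}} .
\end{equation}
Here $r_0^2=2r_c^2/3$ and $C>0$. The function $r(x)$ is smooth and even, with $r''>0$ and $r_0<r(0)<r_c$. The static region lies between two cosmological horizons $x=\pm x_c$. Theorem~\ref{T1} does not apply, because $A$ vanishes there.

\begin{theorem}
\label{T2}
For every $\lambda>0$, the static region of the Molina-Neves wormhole is induced on an empty brane by a static bulk without $\mathbb{Z}_2$ symmetry that obeys the NEC, has bounded curvature invariants off the brane, and has no naked singularity. The bulk extends smoothly through its Killing horizon.
\end{theorem}

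\begin{proof}
Set $r_c=1$ and $\alpha=|A'(x_c)|/2$. Following the idea of Fronsdal's embedding \cite{Fronsdal}, define
\begin{equation}
Z^2=\frac{1-A'^2/4\alpha^2}{A},\qquad \gamma=Z^2dx^2+r^2d\Omega_2^2,\qquad f=\frac A{\alpha^2}.
\end{equation}
Since $A''<0$, the numerator and denominator of $Z^2$ have the same sign and the same simple zeros. So we can take $Z$ smooth and positive. With $D$ and all norms referring to this $\gamma$,
\begin{equation}
4f+|Df|^2=\frac4{\alpha^2Z^2}.
\label{identity}
\end{equation}
Introduce coordinates $T,X$, and put $\sigma=X^2-T^2$ and $w=f-\sigma$. For constants $m_2\ge m_1\ge1$ let
\begin{equation}
\bar g=-dT^2+dX^2+e^{2m_1w}\gamma,\qquad
\Psi=2e^{m_2w}-1+k\alpha Z\max(w,0).
\label{MNbulk}
\end{equation}
The bulk is $g=\Psi^{-2}\bar g$ on the region $X>|T|$, $\Psi>0$, and the brane is $w=0$. Writing $(T,X)=\sqrt\sigma\,(\sinh\alpha t,\cosh\alpha t)$ shows that the induced metric is (\ref{spherical}). By Eq.~(\ref{identity}), $|\bar\nabla w|=2/(\alpha Z)$ on the brane, so Eq.~(\ref{jump}) holds.

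In the bulk $w\ge-1/m_2\ge-1/m_1$. Thus $(\sigma,x)$ lies in the compact set $\{\sigma\ge0,\ w\ge-1\}$. Let $c_0>0$ be the minimum of the expression (\ref{identity}) on that set. For null $\xi$ with component $Y$ along $\gamma$,
\begin{align}
\bar\nabla^2w(\xi,\xi)&=D^2f(Y,Y)+\mathcal Q|Y|^2-2m_1(\xi w)(\xi f),\\
\mathcal Q&=2e^{2m_1w}+m_1\left(|Df|^2+4\sigma e^{2m_1w}\right).
\end{align}
If $w\ge c_0/8$, then $\mathcal Q\ge2e^{m_1c_0/4}$. If $-1/m_1\le w\le c_0/8$, then
\begin{equation}
\mathcal Q\ge m_1e^{-2}\left(|Df|^2+4f-4w\right)\ge m_1e^{-2}c_0/2 .
\end{equation}
Fix $m_1$ so large that $D^2f+\mathcal Q\gamma\ge2\gamma$ for $w\ge-1/m_1$. Absorbing the cross term gives
\begin{equation}
\bar\nabla^2w(\xi,\xi)\ge|Y|^2-C_1(\xi w)^2 .
\end{equation}

The tensors $\overline{\Ric}$ and $\bar\nabla^2(Zw)$ are combinations of $-dT^2+dX^2$, $dw^2$, $dw\,dx$, $dx^2$ and $d\Omega_2^2$, with coefficients smooth in $(\sigma,x)$. On null vectors they are therefore bounded by a constant times $|Y|^2+(\xi w)^2$. Also, $\Psi e^{-m_2w}$ is bounded uniformly in $m_2$. Equation (\ref{conf}) now gives
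\begin{equation}
\Psi\,\Ric(\xi,\xi)\ge e^{m_2w}\left[(6m_2-C_2)|Y|^2+(6m_2^2-6C_1m_2-C_2)(\xi w)^2\right],
\end{equation}
where $C_1$ and $C_2$ do not depend on $m_2$. The NEC holds for large $m_2$.

On each side of the brane, the metric is smooth at the horizon $X=|T|$, and its curvature invariants extend continuously to a compact range of $(\sigma,x)$. The surface $\Psi=0$ is a timelike conformal boundary, since $|\bar\nabla w|^2\ge c_0$ for $w\le0$. Causal curves obey $|d\ln\sigma|\le2\alpha|dt|$, so they do not reach the horizon at finite $t$. Naked singularities are then excluded as in Theorem~\ref{T1}.
\end{proof}

\section{Wormholes on a $\mathbb{Z}_2$-symmetric brane}
\label{S5}

\subsection{The censorship theorem}

In this section $\M$ is one side of a $\mathbb{Z}_2$-symmetric bulk. It is a smooth time-oriented spacetime whose timelike boundary consists of one or more branes.

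An \emph{exit} is a closed region of a brane of the form $\{u\in\mathbb R,\ x\ge x_0\}\times S^2$, in which $\ell=-\nabla u$ is future-directed and null, and $\ell x=1$. These derivatives refer to $h$. Thus $u$ is a retarded time and $x$ is an affine parameter on the outgoing rays. Put $\vartheta=\nabla_\mu\ell^\mu$ and $W=|\nabla x|^2$. We require
\begin{equation}
x\vartheta\to2,\qquad x^2\,\Ric_h(\ell,\ell)\to0,
\label{end}
\end{equation}
together with one of the following conditions. All limits are for $x\to\infty$, uniformly in the other coordinates.
\begin{itemize}
\item \emph{Flat end:} $W\to1$, and $\Box x$, $\ell W$ and $\nabla x\cdot\nabla W$ tend to zero.
\item \emph{De Sitter end:} $h=-A(x)\,du^2-2\,du\,dx+r(x)^2d\Omega_2^2$, with $A<0$ and $(r^4A)'\to-\infty$.
\end{itemize}
An \emph{asymptotic time} is a function $\nu[u+\eta(x)]$, with $\nu>0$ constant and $\eta$ smooth. At a flat end we require $\eta/x\to1$. An \emph{entrance} is the time reverse of an exit. It has an advanced time $v$, and its asymptotic times are $\nu[v-\eta(x)]$.

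For a metric of the form (\ref{spherical}), take $du=dt-dx/A$. Then $W=A$, $\vartheta=2r'/r$, $\Ric_h(\ell,\ell)=-2r''/r$ and $\Box x=(r^2A)'/r^2$. An end with $A\to1$, $A'\to0$, $r'\to1$ and $rr''\to0$ is therefore flat, and $t$ is an asymptotic time there. This covers both ends of the Morris-Thorne wormhole. The Molina-Neves wormhole, continued through its horizons in the coordinates $(u,x)$, has a de Sitter entrance at $x\to-\infty$ and a de Sitter exit at $x\to+\infty$.

\begin{theorem}
\label{T3}
Let $E_-$ be an entrance and $E_+$ an exit disjoint from it. Assume that
\begin{itemize}
\item[(i)] the bulk, and the matter $\tau_{\mu\nu}$ on every brane, obey the NEC;
\item[(ii)] $\lambda+\tau(U,U)\ge\lambda_0$ for a constant $\lambda_0>0$ and all unit timelike $U$ tangent to $E_\pm$;
\item[(iii)] $\M$ has no naked singularity;
\item[(iv)] some continuous function $t$ on $\M$ is nondecreasing on future-directed causal curves and restricts to an asymptotic time on each of $E_\pm$.
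\end{itemize}
Then no future-directed causal curve in $\M$ goes from $E_-$ to $E_+$.
\end{theorem}

Condition (ii) holds if $\lambda>0$ and the brane matter obeys the weak energy condition. Other branes may have tensions of either sign. Condition (iv) says that bulk signals do not go backward in the time of distant observers. In a static bulk with flat ends it is met by the static time.

The idea of the proof comes from Eq.~(\ref{expansion}). With positive tension, past-directed bulk rays from a brane hypersurface converge unless its mean curvature is sufficiently negative. Such hypersurfaces will replace the large spheres of Ref.~\cite{FSW}. They are noncompact and have an edge, and we must control both features.

We use two standard facts. In a spacetime with timelike boundary, the sets $I^\pm$ are open, and a causal curve joined to a timelike one can be replaced by a timelike curve \cite[Sec.~2.2]{AFS}. Also, suppose that causal curves run from $p_j\to p$ to $q_j\to q\ne p$. Then they have a past-directed causal limit curve from $q$ that either ends at $p$ or has no past endpoint \cite{Minguzzi}. We apply this in a slight extension of $\M$ past its boundary, in which $\M$ is closed.

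\subsection{Light rays near the brane}

Let $y$ be the signed distance from the boundary, positive inside $\M$.

\begin{lemma}
\label{L1}
A null geodesic of $g$ in $\M$ that is tangent to a brane at one point lies in that brane. Every achronal causal curve in $\M$ is, up to parametrization, a null geodesic of $g$.
\end{lemma}

\begin{proof}
Along a null geodesic $c$, the quantity $\ddot y=\nabla^2y(\dot c,\dot c)$ is a smooth function on the bundle of null vectors. By Eq.~(\ref{convex}) it is nonpositive on the submanifold $y=\dot y=0$. Hence $\ddot y\le \mathrm{const}\,(y+|\dot y|)$ near a tangency. By the one-dimensional Hopf lemma, a nonnegative solution with $y=\dot y=0$ at one point vanishes identically. This proves the first claim.

An achronal causal curve is a null geodesic wherever $y>0$. Suppose that such a segment reaches the boundary at $p_1$ and that the curve continues. By the first claim, $\dot y<0$ at $p_1$. Take $p_0$ shortly before $p_1$, and then $p_2$ just after $p_1$. The arc from $p_0$ to $p_2$ is not a null geodesic, since that geodesic leaves $\M$. So the geodesic chord from $p_0$ to $p_2$ is timelike. It is close to the segment from $p_0$ to $p_1$, so it has $\dot y<0$ and lies in $\M$. This contradicts achronality. The time-reversed argument applies at the other end of the segment.

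It remains to treat a curve lying entirely in a brane. It is a null geodesic of $h$, with bulk acceleration $-K(\dot c,\dot c)n$. If $K(\dot c,\dot c)<0$ somewhere, short chords there are timelike and have $\ddot y<0$, so they lie in $\M$. Thus $K(\dot c,\dot c)=0$.
\end{proof}

Let a null geodesic $c$ in $\M$, with affine parameter $s$, be orthogonal at its ends to spacelike submanifolds $P$ and $Q$ of the boundary. Either one may instead be a point of $\M$. For a field $V\perp\dot c$ tangent to $P$ and $Q$, the index form is \cite{ONeill}
\begin{equation}
I[V]=\int\left(|\nabla_{\dot c}V|^2-R_{ABCD}V^A\dot c^BV^C\dot c^D\right)ds+B_P(V,V)+B_Q(V,V).
\end{equation}
Here $B_P$ is the second fundamental form of $P$ along the tangent $\pm\dot c$ that points into the segment. Its trace is the expansion in that direction. The form $B_Q$ is defined in the same way.

\begin{lemma}
\label{L2}
If $I[V]<0$, then a timelike curve in $\M$ joins $P$ to $Q$.
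\end{lemma}

\begin{proof}
We may smooth $V$. For a variation $c_\epsilon$ with field $V$, acceleration $\mathcal A$ and endpoints on $P$ and $Q$,
\begin{equation}
g(\dot c_\epsilon,\dot c_\epsilon)=\epsilon^2\left[|\nabla_{\dot c}V|^2-R_{ABCD}V^A\dot c^BV^C\dot c^D+\frac d{ds}g(\mathcal A,\dot c)\right]+O(\epsilon^3).
\end{equation}
The bracket integrates to $I[V]$, so $\mathcal A$ can be chosen to make it a negative constant. If $c$ does not lie in a brane, it meets the boundary only transversally at its ends. Then $c_\epsilon$ stays in $\M$ for small $\epsilon$.

If $c$ lies in a brane, use Gaussian coordinates, in which $g=dy^2+h+2yK+O(y^2)$. Replace $y$ by $|y|$ along $c_\epsilon$. Where $y<0$, this changes the squared velocity by $4|y|K(\zeta,\zeta)+O(\epsilon^3)$, with $\zeta$ the tangential velocity. We have $y,\dot y=O(\epsilon)$. Since $K(\dot c,\dot c)=0$, we also have $K(\zeta,\zeta)=O(\epsilon)$, and hence $h(\zeta,\zeta)=O(\epsilon^2)$. So $\zeta$ is within $O(\epsilon^2)$ of a null vector, and Eq.~(\ref{convex}) gives $K(\zeta,\zeta)\le O(\epsilon^2)$. The squared velocity increases by at most $O(\epsilon^3)$. The folded curve is therefore timelike, and it can be smoothed within $\M$.
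\end{proof}

We say that $c$ \emph{focuses from $P$} on an initial segment, possibly of zero length, if the segment carries three fields $V_i\perp\dot c$ with the following properties. They are tangent to $P$ at the start, they are orthonormal at the end, and their contributions to $I$, including $B_P$, have a negative sum. If we continue them by parallel transport, we add $-\int\Ric(\dot c,\dot c)\,ds\le0$ to that sum.

\subsection{Hypersurfaces in the asymptotic regions}

\begin{lemma}
\label{L3}
Let $\mathcal O$ be a neighborhood of $E_+$ in $\M$, and let $L$ be sufficiently large. For every compact interval $\mathcal I$ there is a function $\psi$ on $[L,\infty)$, with $\psi(L)=0$ and $\psi-\eta\to+\infty$, such that the hypersurfaces
\begin{equation}
S_a=\{u+\psi(x)=a,\ x\ge L\}\subset E_+
\end{equation}
have the following property. Let $c$ be a past-directed null geodesic in $\M$ from $q\in S_a$ that avoids $I^-(S_a)$, and that either leaves $\mathcal O$ or has no past endpoint. If $x(q)=L$, assume $a\in\mathcal I$. Then $c$ focuses from $S_a$, or from its edge, on a segment contained in $\mathcal O$.
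\end{lemma}

\begin{proof}
\emph{Construction of $\psi$.} Put $\beta=\psi'>0$ and $\Delta=\beta(2-W\beta)$. Where $\Delta>0$, the hypersurface $S_a$ is spacelike, with future normal $U=(\ell-\beta\nabla x)/\sqrt\Delta$. Using $W\Delta+(1-W\beta)^2=1$, we find
\begin{equation}
H=\frac{\vartheta-\beta\Box x}{\Delta^{1/2}}-\frac{\beta'}{\Delta^{3/2}}
+\frac{\beta^2\left(\ell W-\beta\nabla x\cdot\nabla W\right)}{2\Delta^{3/2}} .
\label{H}
\end{equation}
For every $\delta\in(0,1)$ we construct $\beta$ with $\beta(L)=\delta$, with $\psi-\eta\to+\infty$, and with
\begin{equation}
H>-\tfrac12\kappa_5^2\lambda_0 .
\label{Hbound}
\end{equation}

At a flat end, solve
\begin{equation}
\beta'=\tfrac1{32}\kappa_5^2\lambda_0\,\beta^{3/2}\left(1-\tfrac23\beta\right).
\end{equation}
Then $\beta$ increases to $3/2$, so $\psi-\eta\to+\infty$. For large $L$ we have $\vartheta>0$ and $W\le7/6$, hence $\Delta\ge\beta/4$. The $\beta'$ term in Eq.~(\ref{H}) is at least $-\kappa_5^2\lambda_0/4$. The terms containing $\Box x$ or derivatives of $W$ tend to zero as $L\to\infty$, uniformly in $\delta$. This gives (\ref{Hbound}).

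At a de Sitter end, put $\Gamma=r^4/\Delta$. Then
\begin{equation}
H=\frac{(r^2U^x)'}{r^2},\qquad r^2U^x=\sqrt{\Gamma-r^4A}.
\end{equation}
Since $A<0$, each positive $\Gamma$ determines a positive $\beta$, and $\beta\to\infty$ as $\Gamma\to0$. Start $\Gamma$ at the value that gives $\beta(L)=\delta$. Let it decrease, with $\Gamma'\ge(r^4A)'$, until it is and remains so small that $\beta\ge\eta'+1$. This is possible because $(r^4A)'\to-\infty$. Then $H\ge0$ and $\psi-\eta\to+\infty$.

\emph{Direction of $c$.} Let $\xi$ be its future-directed tangent at $q$. We have $g(V,\xi)\ge0$ for the initial velocity $V$ of any curve in $S_a$ starting at $q$. Otherwise, moving $q$ along that curve would make a segment of $c$ timelike at first order. If $c$ lies in the brane, this variation is made within the brane.

If $x(q)>L$, it follows that $\xi\propto U-n$. Equations (\ref{expansion}) and (\ref{Hbound}) give $\Theta>0$. The past-directed expansion is negative, so $c$ focuses from $S_a$.

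If $x(q)=L$, then $\xi$ is orthogonal to the edge and
\begin{equation}
\xi\propto U+\zeta_1e-\zeta_2n,\qquad \zeta_1,\zeta_2\ge0,\qquad\zeta_1^2+\zeta_2^2=1 .
\end{equation}
Here $e=(\sqrt\Delta/\beta)\ell-U$ is the unit normal of the edge pointing into $S_a$. As $\delta\to0$, both $\sqrt\Delta\,U$ and $\sqrt\Delta\,e$ tend to $\ell$. So we can normalize $\xi$ to tend to $\ell$, uniformly for $a\in\mathcal I$.

\emph{Focusing from the edge.} We claim that the conclusion holds for all small $\delta$. If not, take counterexamples with $\delta\to0$ whose starting points converge. By Lemma~\ref{L1} and continuous dependence on initial data, they converge to a past-directed integral curve of $\ell$ for as long as they stay in $\M$ and $s\le L/2$. That curve has $x=L-s$ and lies in a compact part of $E_+$. Our geodesics leave $\mathcal O$ or have no endpoint, so they cannot stop within this range. For small $\delta$ they therefore exist, and lie in $\mathcal O$, for $0\le s\le L/2$.

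Let $e_1,e_2,e_3$ be parallel orthonormal fields orthogonal to $\dot c$, with $e_1$ and $e_2$ initially tangent to the edge. Use
\begin{equation}
V_{1,2}=2\left(1-\frac sL\right)e_{1,2},\qquad V_3=\frac{2s}L\,e_3 .
\end{equation}
Write $\mathcal R_i=R_{ABCD}e_i^A\dot c^Be_i^C\dot c^D$. The NEC gives $\mathcal R_3\ge-\mathcal R_1-\mathcal R_2$. With $B$ the second fundamental form of the edge, the three contributions add up to at most
\begin{equation}
4\,\mathrm{tr}B+\frac6L-4\int_0^{L/2}\left(1-\frac{2s}L\right)(\mathcal R_1+\mathcal R_2)\,ds .
\label{edge}
\end{equation}

In the limit, $\mathrm{tr}B=-\vartheta$. The limiting curve is a bulk geodesic, so $K(\ell,\ell)=0$ along it. By Eq.~(\ref{convex}) this is the maximum of $K$ on the null cone. Hence $K(\ell,V)=0$ for every brane vector $V\perp\ell$. Thus $e_1$ and $e_2$ stay tangent to the brane, and the Gauss equation gives $\mathcal R_1+\mathcal R_2=\Ric_h(\ell,\ell)$. By Eq.~(\ref{end}), the limit of (\ref{edge}) is $[-8+6+o(1)]/L$. This is negative for large $L$, independently of $\mathcal I$. So the geodesics focus for small $\delta$, a contradiction.
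\end{proof}

\subsection{Proof of the theorem and consequences}

\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose that a causal curve goes from $E_-$ to $E_+$. Choose disjoint neighborhoods $\mathcal O_\pm$ of the two ends, and take $L$ large. Prolong the curve along the null generators of the ends, so that it runs from $(v,x)=(v_0,L)$ to $(u,x)=(u_0,L)$. Subscripts $\pm$ will distinguish the data of the two ends.

Apply the time reverse of Lemma~\ref{L3} to $E_-$, with $\mathcal I=\{v_0\}$. This gives a hypersurface $S_-=\{v=v_0+\psi_-(x),\ x\ge L\}$. On it $t\to+\infty$ as $x\to\infty$, so $t$ has a minimum $t_0$ and compact sublevel sets. Next apply Lemma~\ref{L3} to $E_+$, with $\mathcal I=[t_0/\nu_+-\eta_+(L),\,u_0]$, and define
\begin{equation}
a=\inf\left\{u+\psi_+(x)\ \text{ on }\ J^+(S_-)\cap E_+\cap\{x\ge L\}\right\}.
\end{equation}
We have $a\le u_0$. On the set in question $t\ge t_0$, so
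\begin{equation}
u+\psi_+\ge t_0/\nu_++\psi_+-\eta_+ .
\end{equation}
The right side tends to $+\infty$ with $x$. Hence $a$ is finite, and some minimizing sequence $q_j$ converges to a point $q$ of $S_+=S_a$. If $x(q)=L$, then $a\in\mathcal I$. The corresponding signals start at points $p_j\in S_-$ with $t(p_j)\le t(q_j)$, so we may assume that $p_j\to p\in S_-$.

The function $u+\psi_+$ takes values below $a$ near every point of $S_+$, and $I^+(S_-)$ is open. Therefore
\begin{equation}
\text{no timelike curve goes from $S_-$ to $S_+$.}
\label{prompt}
\end{equation}
Let $c$ be a past-directed limit curve of the signals, starting at $q$. By (\ref{prompt}) it avoids the open set $I^-(S_+)$. It is thus achronal, and by Lemma~\ref{L1} it is a null geodesic. It ends at $p\notin\mathcal O_+$ or has no past endpoint. By Lemma~\ref{L3} it focuses from $S_+$ or its edge, within $\mathcal O_+$. Call the negative sum $-b$.

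Suppose that $c$ continues for a further affine length greater than $3/b$. Extend the three fields as parallel fields times a linear function that decreases to zero over that length. By the NEC this adds less than $b$. Lemma~\ref{L2} then puts a point of $c$ in $I^-(S_+)$, which is impossible. So $c$ has finite affine length. It lies in $\overline{I^+(p')}$ for any $p'\in I^-(p)$. By (iii) it has a past endpoint, which must be $p$.

By (\ref{prompt}), $c$ also avoids $I^+(S_-)$. It therefore focuses from $S_-$ or its edge, within $\mathcal O_-$. The two focusing segments are disjoint. Join their triples of fields by parallel transport. They match after a constant orthogonal transformation of one triple and the addition of multiples of $\dot c$, and neither operation changes the sum of the indices. That sum is negative. Lemma~\ref{L2} now contradicts (\ref{prompt}).
\end{proof}

The bulks of Theorem~\ref{T1}(b) satisfy (i), (iii) and (iv). Combining the two theorems gives the exact threshold.

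\begin{corollary}
Consider a regular static wormhole (\ref{spherical}) with two flat ends, such as the Morris-Thorne wormhole. It is induced on an empty $\mathbb{Z}_2$-symmetric brane by a bulk satisfying the NEC, (iii) and (iv) if and only if $\lambda\le0$.
\end{corollary}

A negative tension is itself exotic in five dimensions. At $\lambda=0$ there is no exotic source at all.

Theorem~\ref{T3} applies in particular to a vacuum bulk with a cosmological constant. At positive tension, no $\mathbb{Z}_2$-symmetric vacuum bulk satisfying (iii) and (iv) can induce those wormholes of Refs.~\cite{CFM,BK} that have two flat ends. The same is true of the Molina-Neves wormhole continued through its horizons.

Assumption (iii) cannot be dropped. Equation (\ref{F4}) with $\omega=0$ and $k_\pm=\pm k$, $k>0$, gives a $\mathbb{Z}_2$-symmetric solution that satisfies (i), (ii) and (iv) and carries the Morris-Thorne wormhole. By Eq.~(\ref{sigma}) its scalar curvature diverges as $\Psi\to\infty$. Light reaches that singularity in finite time and finite affine parameter.

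Finally, suppose that one simply connected end serves as both entrance and exit. The hypotheses lift to the universal cover of $\M$, where the lifts of the end are disjoint. Every causal curve from the end to itself can therefore be deformed into the end through the bulk. This is the behavior that Maldacena and Milekhin \cite{MM} anticipated and observed in their example.

\section{Final remarks}
\label{S6}

The wormholes of Ref.~\cite{Neves}, and all regular static wormholes, can be induced on an empty brane of positive tension with no exotic matter in five dimensions. For a static, spherical, asymptotically flat wormhole, and under our causality assumptions, any two of positive tension, $\mathbb{Z}_2$ symmetry and the bulk NEC leave room for examples, but the three together do not. The exotic fluid of Ref.~\cite{Neves} is thus forced by the Randall-Sundrum II setting, and a different Ansatz would not remove it.

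The positive-tension solutions have limitations. One side of the brane has infinite volume, so gravity is not localized by the Randall-Sundrum mechanism. The other side ends at a smooth horizon, and we make no claim about the region behind it. The bulk matter is not confined near the throat, and the target metric in Eq.~(\ref{action}) is fitted to the wormhole. For nonconstant redshift we have given the geometry but no Lagrangian. We have not studied stability. It also remains open whether the static region of the Molina-Neves wormhole, taken alone, admits a regular $\mathbb{Z}_2$-symmetric bulk obeying the NEC at positive tension.

\end{document}
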